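\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Compositions Constrained by an Arbitrary Symmetric System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a formula for the generating function of the compositions into $n$ parts that satisfy any permutation-invariant system of homogeneous linear inequalities with integer coefficients. It extends the theorems of Beck, Gessel, Lee, and Savage, who treated one orbit of inequalities under a sign condition. For a fixed number $m$ of orbits, with coefficients bounded by $A$, the generating function by weight can be computed in time $A^m(n\log A)^{O(1)}$, and the exponent $m$ is best possible. With coefficients in binary, counting the compositions of a given integer is $\#\mathrm P$-hard for one orbit, but has a fully polynomial approximation scheme for every fixed $m$.
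\end{abstract}

\section{Introduction}

\subsection{Constrained Compositions}

The parts of a composition $M=\la_1+\la_2+\la_3+\la_4$ are the sides of a possibly degenerate quadrilateral exactly when
\begin{equation}\label{quad}
\la_{\pi(2)}+\la_{\pi(3)}+\la_{\pi(4)}\ge\la_{\pi(1)}
\qquad\text{for all }\pi\in S_4 .
\end{equation}
Andrews, Paule, and Riese \cite{APR} studied symmetric conditions of this kind with partition analysis. Beck, Gessel, Lee, and Savage \cite{BGLS} considered, for integers $a_1\le\dots\le a_n$ with sum $s\ge1$, the system
\begin{equation}\label{orbit}
a_1\la_{\pi(1)}+\dots+a_n\la_{\pi(n)}\ge0\qquad\text{for all }\pi\in S_n .
\end{equation}
Their main theorem expresses the generating function of the solutions through descent sets when $s=1$. Their second theorem allows any $s\ge 1$, provided that $a_1+\dots+a_j\le0$ for all $j<n$. This condition already fails for \eqref{quad}. The resulting algorithm works with polynomials of up to $2^{n-1}$ terms, once for each of up to $s^{n-1}$ lattice points of a parallelepiped. Beck, Bliem, Braun, and Savage \cite{BBBS} carried the main theorem over to other reflection groups, for one orbit of constraints and a unimodular fundamental cone.

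There are also general methods. Barvinok's algorithm (see \cite{BP}) runs in polynomial time when $n$ is fixed. For systems with few rows, Gribanov, Malyshev, Pardalos, and Zolotykh \cite{GMPZ} compute counting quasipolynomials in time polynomial in the dimension and the entries, and faster algorithms for a single count have recently appeared \cite{DDHSW,Lin}. However, \eqref{orbit} has up to $n!$ rows, and splitting it by descent sets leaves $2^{n-1}$ systems.

We consider systems made of any number $m$ of orbits \eqref{orbit}, with coefficients at most $A$ in absolute value. Our aims are
\begin{itemize}
\item[(1)] to extend the main theorem of \cite{BGLS} to all such systems (Theorems \ref{main} and \ref{general});
\item[(2)] for fixed $m$, to compute the generating function by weight in time $A^m(n\log A)^{O(1)}$, and to prove unconditionally that the exponent $m$ cannot be lowered (Theorems \ref{alg} and \ref{sharp});
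\item[(3)] to decide whether a single coefficient can be found in time polynomial in both $n$ and $\log A$. This is $\#\mathrm P$-hard even for $m=s=1$ (Theorem \ref{hard}), but possible when the coefficient matrix has boundedly many distinct columns (Theorem \ref{few}); and
\item[(4)] to show that a coefficient can be approximated in polynomial time for each fixed $m$, and that this is NP-hard for unbounded $m$ (Theorem \ref{approx}).
\end{itemize}
For (1) and (2) we use the vertex formulas of Brion and Vergne \cite{Brion,BV}. The point is that one set of vertices can be made to serve all descent sets and all weights at once, so the sum over $S_n$ can be carried out inside each term.

\subsection{The Enumeration Problem for a Symmetric System}

Let $\N=\Z_{\ge0}$, $|\la|=\la_1+\dots+\la_n$, $\one=(1,\dots,1)$, and $n\ge2$. A \emph{symmetric system} is given by weakly increasing vectors $a^{(1)},\dots,a^{(m)}\in\Z^n$. Its \emph{solutions} are the $\la\in\N^n$ that satisfy \eqref{orbit} for each $a=a^{(i)}$. We want to compute
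\[
F(z)=\sum_\la z_1^{\la_1}\cdots z_n^{\la_n}
\qquad\text{and}\qquad
F(q)=\sum_\la q^{|\la|}=\sum_{M\ge0}f(M)q^M ,
\]
where $\la$ runs over the solutions. Put $A=\max(2,\max_{i,j}|a^{(i)}_j|)$ and
\[
\sigma_j=\bigl(a^{(i)}_1+\dots+a^{(i)}_j\bigr)_{1\le i\le m}\in\Z^m,
\qquad s=(s_1,\dots,s_m)=\sigma_n .
\]
Giving a system is the same as giving a sequence $0=\sigma_0,\sigma_1,\dots,\sigma_n$ that is convex in each coordinate.

We assume that every $s_i\ge1$, which excludes only trivial cases. Indeed, the constraints of the $i$th orbit add up to $(n-1)!\,s_i|\la|\ge0$. If $s_i<0$, then $\la=0$. If $s_i=0$ and $a^{(i)}\ne0$, they all hold with equality, and comparing two that differ by a transposition shows that all parts of $\la$ are equal.

Section 2 treats one orbit and Section 3 the general case. Section 4 concerns the individual coefficients $f(M)$. First we recall what we need about descents.

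\subsection{Permutation Statistics}

Let $D_\pi=\{j:\pi(j)>\pi(j+1)\}$. As in \cite{BGLS}, each $\la\in\N^n$ determines a unique $\pi\in S_n$ with $\la_{\pi(1)}\ge\dots\ge\la_{\pi(n)}$ and strict inequality at each $j\in D_\pi$. Put $y_j=\la_{\pi(j)}-\la_{\pi(j+1)}$ for $j<n$ and $y_n=\la_{\pi(n)}$. By the rearrangement inequality, the smallest left side in \eqref{orbit} is the one belonging to this $\pi$. Hence the solutions correspond bijectively to the pairs $(\pi,y)\in S_n\times\N^n$ with
\begin{equation}\label{pairs}
y_j\ge1\ \text{ for } j\in D_\pi
\qquad\text{and}\qquad
\sum_{j=1}^n y_j\sigma_j\ge0 .
\end{equation}
Here $|\la|=\sum jy_j$ and $z^\la=\prod Z_{\pi,j}^{y_j}$, where $Z_{\pi,j}=z_{\pi(1)}\cdots z_{\pi(j)}$. If the nonzero entries among $y_1,\dots,y_{n-1}$ are in positions $j_1<\dots<j_k$, the number of $\pi$ satisfying the first condition in \eqref{pairs} is
\[
w(y)=\frac{n!}{j_1!\,(j_2-j_1)!\cdots(n-j_k)!}\,.
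\]

Let $G_n(u_1,\dots,u_{n-1})=\sum_{\pi\in S_n}\prod_{j\in D_\pi}u_j$. A permutation is encoded by its \emph{ranks} $i_k=\#\{j\le k:\pi(j)\le\pi(k)\}\in[k]$, and $k-1\in D_\pi$ exactly when $i_k\le i_{k-1}$. This gives the recurrence behind ``Algorithm $G$'' of \cite{BGLS}:
\begin{equation}\label{algG}
G_1^{(1)}=1,\qquad
G_k^{(i)}=\sum_{j=1}^{i-1}G_{k-1}^{(j)}+u_{k-1}\sum_{j=i}^{k-1}G_{k-1}^{(j)},\qquad
G_n=\sum_{i=1}^nG_n^{(i)} .
\end{equation}
If partial sums are stored, it evaluates $G_n$ in any commutative ring with $O(n^2)$ additions and multiplications by the $u_j$.

\section{One Orbit of Constraints}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $a_1\le\dots\le a_n$ be any integers with positive sum, and let $\sigma_j=a_1+\dots+a_j$. The generating function of the solutions of \eqref{orbit} is
\[
F(z)=\sum_{\pi\in S_n}\ \sum_{k:\,\sigma_k>0}\frac1{\sigma_k}\sum_{t:\ t^{\sigma_k}=Z_{\pi,k}}
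\frac{\prod_{j\in D_\pi}Z_{\pi,j}\,t^{-\sigma_j}}
{(1-t)\prod_{j\in[n]\setminus\{k\}}\bigl(1-Z_{\pi,j}\,t^{-\sigma_j}\bigr)}\,.
\]
If $a_1\ge0$, then $F(q)=(1-q)^{-n}$. Otherwise
\begin{equation}\label{Fq}
F(q)=\sum_{k:\,\sigma_k>0}\frac1{\sigma_k}\sum_{t:\ t^{\sigma_k}=q^k}
\frac{G_n\bigl(qt^{-\sigma_1},q^2t^{-\sigma_2},\dots,q^{n-1}t^{-\sigma_{n-1}}\bigr)}
{(1-t)\prod_{j\in[n]\setminus\{k\}}\bigl(1-q^jt^{-\sigma_j}\bigr)}\,.
\end{equation}
\end{theorem}

\begin{proof}
We extract a constant term by residues, in the manner of \cite{Xin}. Fix $\pi$, take $0<|z_i|<1$, and put $u_j=Z_{\pi,j}t^{-\sigma_j}$. Choose $\rho<1$ so close to $1$ that all $|u_j|<1$ on the circle $|t|=\rho$. On this circle,
\[
R(t):=\frac{\prod_{j\in D_\pi}u_j}{(1-t)\prod_{j=1}^n(1-u_j)}
=\sum_{h\ge0}\sum_y t^{\,h-\sum y_j\sigma_j}\prod_j Z_{\pi,j}^{y_j},
\]
where $y\in\N^n$ and $y_j\ge1$ for $j\in D_\pi$. By \eqref{pairs}, the contribution of $\pi$ to $F(z)$ is the constant term of this series. That is the sum of the residues of $R(t)/t$ in $|t|<\rho$.

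As $t\to0$, each of $1/(1-u_j)$ and $u_j/(1-u_j)$ stays bounded. Since $n\notin D_\pi$ and $\sigma_n>0$, the factor of $R$ with $j=n$ tends to $0$. So $R(t)/t$ has no pole at $0$. Factors with $\sigma_j\le0$ have no poles in the disk. If $\sigma_k>0$, all roots of $t^{\sigma_k}=Z_{\pi,k}$ lie in the disk, and $1/(t(1-u_k))$ has residue $1/\sigma_k$ at each. This proves the first formula whenever the roots for different $k$ are distinct, as they are for generic $z$.

Now let $a_1<0$ and $z_i=q\in(0,1)$. If $k<n$ and $\sigma_k>0$, then $a_{k+1}\ge a_k>\sigma_k/k$, so $\sigma_{k+1}/(k+1)>\sigma_k/k$. The roots for different $k$ therefore have different absolute values $q^{k/\sigma_k}$. They do not depend on $\pi$, and summing over $\pi$ gives \eqref{Fq}.
\end{proof}

By convexity, $\sigma_k\le ks/n$. So when $s=1$ only $k=n$ and $t=z_1\cdots z_n$ occur, and we recover \cite[Theorem 1]{BGLS} term by term. Under the hypothesis of \cite[Theorem 2]{BGLS}, formula \eqref{Fq} has $s$ evaluations of $G_n$ in place of as many as $s^{n-1}$. In general it has at most $ns$. Unlike the formulas of \cite{BGLS}, it involves cancellation when $s>1$.

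\subsection{Applications}

\noindent{\bf Example 1}
Let $a=(-b,\dots,-b,c)$ with $b\ge1$ and $s=c-(n-1)b\ge1$. The arguments of $G_n$ in \eqref{Fq} are the powers of $v=qt^b$. MacMahon's formula for the major index gives $G_n=\prod_{j=1}^n\frac{1-v^j}{1-v}$, so
\[
F(q)=\frac1s\sum_{t^s=q^n}\frac{1-q^nt^{bn}}{(1-t)(1-qt^b)^n}\,.
\]
The case $s=1$ is a product formula of \cite{APR}.

\medskip
\noindent{\bf Example 2}
The introduction of \cite{BGLS} proposes the system
\[
\alpha\la_{\pi(1)}+\beta\la_{\pi(2)}\ge c\la_{\pi(3)}\qquad\text{for all }\pi\in S_n ,
\]
for positive integers $\alpha\le\beta$ and $c$. Example 4 there gives a formula when $s=\alpha+\beta-c$ equals $1$. Let $s\ge1$ be arbitrary. Then $\sigma_1=\dots=\sigma_{n-2}=-c$ and $\sigma_{n-1}=\alpha-c$.

Write $C_n(x,q)=G_n(xq,\dots,xq^{n-1})$ for Carlitz's $q$-Eulerian polynomial, and $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$. The polynomial $G_n(xq,\dots,xq^{n-2},u)$ has degree one in $u$. It equals $C_n(x,q)$ at $u=xq^{n-1}$ and $nC_{n-1}(x,q)$ at $u=1$. Interpolating in \eqref{Fq} gives
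\begin{align*}
F(q)={}&\frac1s\sum_{t^s=q^n}\frac1{(1-t)(qt^c;q)_{n-1}}
\left(C_n(t^c,q)+\frac{nq^{n-1}t^{c-\alpha}(1-t^\alpha)}{1-q^{n-1}t^{c-\alpha}}\,C_{n-1}(t^c,q)\right)\\
&+\frac n{\alpha-c}\sum_{t^{\alpha-c}=q^{n-1}}
\frac{C_{n-1}(t^c,q)}{(1-t)(1-qt^{-\beta})(qt^c;q)_{n-2}}\,.
\end{align*}
The second line is present only when $\alpha>c$, which is the range not covered by \cite[Theorem 2]{BGLS}.

\section{The General Case}

\subsection{The Main Theorem for Several Orbits}

Let $\tau_1,\dots,\tau_N\in\Z^r$ span $\R^r$. A \emph{basis} is an $r$-subset $B\subseteq[N]$ with $\Delta_B:=|\det(\tau_j)_{j\in B}|\ne0$. Let $\Lambda_B$ be the lattice generated by $\{\tau_j:j\in B\}$. A vector $\xi\in\Q^r$ is \emph{generic} if it lies on no hyperplane spanned by some of the $\tau_j$. We then write $\B(\xi)$ for the set of bases $B$ with $\xi\in\operatorname{cone}\{\tau_j:j\in B\}$.

Put $u_j=x_jt^{-\tau_j}$, where $t\in(\mathbb C^*)^r$. Let $\langle\,\cdot\,\rangle_B$ denote the average over the $\Delta_B$ solutions $t$ of the equations $u_j=1$, $j\in B$. These solutions differ by the characters of $\Z^r/\Lambda_B$, so for $c\in\Z^r$,
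\begin{equation}\label{orth}
\langle t^c\rangle_B=
\begin{cases}
\prod_{j\in B}x_j^{k_j}&\text{if } c=\sum_{j\in B}k_j\tau_j\in\Lambda_B,\\
0&\text{if } c\notin\Lambda_B .
\end{cases}
\end{equation}
For $j\notin B$, Cramer's rule shows that at each of these solutions
\begin{equation}\label{circuit}
u_j^{\Delta_B}=x^v,\qquad\text{where}\quad
0\ne v\in\Z^N,\quad \sum_i v_i\tau_i=0,\quad |v_i|\le\max_{B'}\Delta_{B'} .
\end{equation}

\begin{theorem}\label{general}
Given a symmetric system, let $(\tau_1,\dots,\tau_{n+m})=(\sigma_1,\dots,\sigma_n,-e_1,\dots,-e_m)$, where the $e_i$ are the unit vectors of $\Z^m$. For any generic $\xi\in\Q^m$,
\[
F(z)=\sum_{B\in\B(\xi)}\ \sum_{\pi\in S_n}
\left\langle\frac{\prod_{j\in D_\pi}u_j}{\prod_{j\notin B}(1-u_j)}\right\rangle_{\!B},
\]
where in the term for $\pi$ we take $x=(Z_{\pi,1},\dots,Z_{\pi,n},1,\dots,1)$.
\end{theorem}

Theorem \ref{main} is the case $m=1$, $\xi=1$. The proof uses a version of the formula of Brion and Vergne \cite{BV}. That such formulas remain valid after a shift like the one below goes back to Szenes and Vergne \cite{SV}.

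\begin{lemma}\label{brion}
Let $b\in\Z^r$ and $D\subseteq[N]$. Suppose that $\xi=b+\sum_{j\notin D}\gamma_j\tau_j$ is generic, where the $\gamma_j\in[0,1)$ are rational. Then, as rational functions,
\[
\sum_y x^y=\sum_{B\in\B(\xi)}
\left\langle\frac{t^b\prod_{j\in D}u_j}{\prod_{j\notin B}(1-u_j)}\right\rangle_{\!B},
\]
where $y$ runs over the points of $\N^N$ with $\sum y_j\tau_j=b$ and $y_j\ge1$ for $j\in D$.
\end{lemma}

\begin{proof}
Choose a rational $\delta\in(0,1)$ so small that $\xi'=\xi-\delta\sum_{j\in D}\tau_j$ is generic and $\B(\xi')=\B(\xi)$. Put $\beta_j=\delta$ for $j\in D$ and $\beta_j=-\gamma_j$ otherwise. The left side enumerates the lattice points of
\[
P=\Bigl\{y\in\R^N:\ \sum y_j\tau_j=b,\ \ y_j\ge\beta_j\text{ for all }j\Bigr\},
\]
which is a translate of $\{y\ge0:\sum y_j\tau_j=\xi'\}$. As $\xi'$ is generic, the vertices of $P$ correspond to the $B\in\B(\xi)$, and the inequalities tight at $B$ are those with $j\notin B$.

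Brion's theorem (\cite{Brion}; see \cite{BP} for unbounded polyhedra) states that the rational generating function of a rational polyhedron without lines is the sum of those of its tangent cones at the vertices. By \eqref{orth}, the tangent cone at $B$ has generating function
\[
\sum_{y_j\ge\lceil\beta_j\rceil\ (j\notin B)}\Bigl\langle t^b\prod_{j\notin B}u_j^{y_j}\Bigr\rangle_B .
\]
The geometric series converge when the $x_j$ with $j\notin B$ are small. Sum them, and recall that $u_j=1$ for $j\in D\cap B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
With slack variables $y_{n+1},\dots,y_{n+m}$, the second condition in \eqref{pairs} becomes $\sum y_j\tau_j=0$. Since $\tau_n=s$ has positive entries, the cone of $\tau_n,\dots,\tau_{n+m}$ is all of $\R^m$. After scaling, $\xi=\sum_{j\ge n}\gamma_j\tau_j$ with $0\le\gamma_j<1$. No $j\ge n$ is ever a descent, so Lemma \ref{brion} applies with $b=0$ and the same $\xi$ to every $D=D_\pi$.

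It remains to see that substituting for $x$ makes no denominator vanish. A vector $v$ in \eqref{circuit} has a nonzero entry among its first $n$, because the $e_i$ are independent. The monomials $Z_{\pi,1},\dots,Z_{\pi,n}$ are multiplicatively independent, so $x^v\ne1$.
\end{proof}

\noindent{\bf Remark.}
The same argument removes the unimodularity and one-orbit hypotheses from the main theorem of \cite{BBBS}. Let a finite reflection group $W$ preserve a lattice $\Lambda$ and a pointed rational cone $C$. Describe the part of $C$ in a fundamental chamber by integral inequalities $\psi_j\ge0$, the first of which define the chamber. Lower the right sides of the others to generic rationals in $(-1,0)$. This gives a simple polyhedron with the same lattice points. At a vertex $v$, let $J_v$ index the tight forms and let $(b_j)_{j\in J_v}$ be their dual basis.

Each point of $C$ is uniquely $gx$ with $g\in W$, $x$ in the chamber, and $\psi_j(x)>0$ for all $j$ in the right descent set $D_g$. Replacing these strict inequalities by $\psi_j\ge\delta$, for small $\delta>0$, does not change the sets $J_v$. So Brion's theorem gives
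\[
\sum_{x\in C\cap\Lambda}z^x=\sum_v\sum_{g\in W}
\left\langle\frac{\prod_{j\in J_v\cap D_g}z^{gb_j}}{\prod_{j\in J_v}(1-z^{gb_j})}\right\rangle,
\]
averaged over the extensions of the character $z$ from $\Lambda$ to the lattice generated by the $gb_j$.

\subsection{Efficient Computation}

\begin{theorem}\label{alg}
Fix $m$. For every symmetric system with $m$ orbits, $F(q)$ can be computed, as a quotient of two integer polynomials with all coefficients listed, in $A^m(n\log A)^{O(1)}$ bit operations. Any $f(M)$ can be computed in $A^m(n\log(A+M))^{O(1)}$ bit operations.
\end{theorem}

We will run \eqref{algG} in a group algebra. Dynamic programming over $\Z^r/\Lambda_B$ is the method of \cite{GMPZ} and its predecessors, and a bound linear in $\Delta_B$ for counting the points of one polytope appears in \cite{Lin}. We need all cosets at once, with the factor $G_n$ included.

Return to arbitrary $\tau_1,\dots,\tau_N$ with $N\ge n$. Let the integer $\Theta\ge2$ bound the absolute values of all minors of their matrix, and set $x_j=\exp(\eps(2\Theta)^j)$. For $v$ as in \eqref{circuit} we have $\sum v_j(2\Theta)^j\ne0$, so no denominator in Lemma \ref{brion} vanishes identically. Let $H(u)$ be either $1$ or $G_n(u_1,\dots,u_{n-1})$, and define the Laurent coefficient
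\[
\phi_B(b)=[\eps^0]\left\langle\frac{t^bH(u)}{\prod_{j\notin B}(1-u_j)}\right\rangle_{\!B}.
\]

\begin{lemma}\label{table}
Fix $r$. On each coset of $\Lambda_B$ in $\Z^r$, the function $\phi_B$ is a rational polynomial of degree at most $N-r$. All $\Delta_B$ polynomials can be computed in $\Delta_B(N\log\Theta)^{O(1)}$ bit operations. Their coefficients, written over one common denominator, have $(N\log\Theta)^{O(1)}$ bits.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_B$ and $\Gamma=\Z^r/\Lambda_B$, and compute in $\Gamma$ by means of the Smith normal form. Define $\eta\in\Q^r$ by $\eta\cdot\tau_j=(2\Theta)^j$ for $j\in B$, and put $\kappa_j=(2\Theta)^j-\eta\cdot\tau_j$. The points over which we average are indexed by the characters $\chi$ of $\Gamma$:
\begin{equation}\label{chars}
t^c=\chi(c)e^{\eps\eta\cdot c},\qquad u_j=\chi(-\tau_j)e^{\eps\kappa_j}.
\end{equation}
For $j\notin B$ we have $\kappa_j\ne0$ and $1/(1-u_j)=(1+u_j+\dots+u_j^{\Delta-1})/(1-e^{\eps\Delta\kappa_j})$.

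In the group algebra $\Q[[\eps]][\Gamma]$, let $U_j=e^{\eps\kappa_j}[\tau_j]$ and expand
\begin{equation}\label{groupalg}
H(U)\prod_{j\notin B}\bigl(1+U_j+\dots+U_j^{\Delta-1}\bigr)=\sum_{g\in\Gamma}W_g(\eps)\,[g] .
\end{equation}
By orthogonality of characters, for $b$ in the coset $g$,
\[
\phi_B(b)=[\eps^0]\ \frac{e^{\eps\eta\cdot b}\,W_g(\eps)}{\prod_{j\notin B}(1-e^{\eps\Delta\kappa_j})}\,.
\]
The denominator vanishes to order $N-r$. So this is a polynomial in $b$ of degree at most $N-r$, and $W_g$ is needed only modulo $\eps^{N-r+1}$.

Store an element of the group algebra as a list of $\Delta$ truncated series. An addition, or a multiplication by a power of $U_j$, takes $\Delta$ operations on series. By \eqref{algG}, we obtain $H(U)$ in $O(n^2)$ such steps. For $T_k=1+U_j+\dots+U_j^{k-1}$, the rules
\[
T_{2k}V=T_kV+U_j^kT_kV,\qquad T_{k+1}V=V+U_jT_kV
\]
multiply any element $V$ by $T_\Delta$ in $O(\log\Theta)$ steps. Thus \eqref{groupalg} takes $O(n^2+N\log\Theta)$ steps.

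Every intermediate element is a sum of at most $n!\,\Delta^N$ terms $e^{\eps\kappa}[g]$, where $\Delta\kappa$ is an integer with $(N\log\Theta)^{O(1)}$ bits. So its truncated coefficients have polynomially many bits, and denominators dividing $\Delta^NN!$. The final division is by the same series for every $g$. This gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Take $r=m+1$, $N=n+m$, $H=G_n$, and
\[
\tau_j=(j,\sigma_j)\quad(j\le n),\qquad \tau_{n+i}=(0,-e_i),\qquad e_0=(1,0,\dots,0).
\]
The solutions of weight $M$ are then described by $\sum y_j\tau_j=Me_0$. We may take $\Theta=(m+1)!\,n(nA)^m$. Let $\delta=1/(2\Theta)$ and
\[
\theta=(\delta,\delta^2,\dots,\delta^{m+1})
=\frac\delta n\,\tau_n+\sum_{i=1}^m\Bigl(\frac{\delta s_i}n-\delta^{i+1}\Bigr)\tau_{n+i}.
\]
The coefficients on the right lie in $(0,1)$, since $1\le s_i\le nA$.

A hyperplane spanned by some of the $\tau_j$ has an integer normal $\nu$ with entries at most $\Theta$ in absolute value. For every $M\ge0$, the sign of $\nu\cdot(Me_0+\theta)$ is that of the first nonzero entry of $\nu$. Hence $Me_0+\theta$ is generic, and $\B=\B(Me_0+\theta)$ does not depend on $M$.

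Apply Lemma \ref{brion} with $b=Me_0$ and $D=D_\pi$, and sum over $\pi$. The left side is a polynomial in $x$ whose value at $\eps=0$ is $f(M)$. Therefore
\begin{equation}\label{fM}
f(M)=\sum_{B\in\B}\phi_B(Me_0)\qquad\text{for all }M\ge0 .
\end{equation}
There are at most $(n+m)^{m+1}$ bases, so Lemma \ref{table} gives the claim about $f(M)$.

The term for $B$ in \eqref{fM} is a quasipolynomial of period $\Delta_B$ and degree less than $n$. Thus
\[
F(q)=\sum_{B\in\B}\frac{P_B(q)}{(1-q^{\Delta_B})^n}\,,
\]
where $P_B$ is the truncation of $(1-q^{\Delta_B})^n\sum_{M}\phi_B(Me_0)q^M$ below degree $n\Delta_B$. Forming the $P_B$ and passing to a common denominator takes $n^{O(1)}$ additions and multiplications by binomials. The polynomials involved have degree $A^mn^{O(1)}$ and coefficients of $(n\log A)^{O(1)}$ bits.
\end{proof}

\subsection{The Exponent Is Best Possible}

No algorithm improves on the exponent of $A$ in Theorem \ref{alg}, because the answer can be that long even in lowest terms. (We have not tried to optimize the exponent of $n$.)

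\begin{theorem}\label{sharp}
For each $m$ there are a constant $c>0$ and symmetric systems with $m$ orbits, $n=m+1$, and arbitrarily large $A$, such that $F(q)$ has at least $cA^m$ distinct poles.
\end{theorem}

\begin{proof}
For an integer $K\ge2$, define $v_1,\dots,v_m\in\Z^m$ by
\[
\sum_{j=1}^m y_jv_j=(Ky_1-y_2,\ \dots,\ Ky_{m-1}-y_m,\ 0).
\]
Put $\sigma_j=-Kj(n-j)\one-v_j$ for $1\le j\le m$, and $\sigma_n=\one$. All second differences are at least $2K-(K+2)\ge0$, so this is a symmetric system, and $A$ is of order $K$.

The vectors $\one,v_2,\dots,v_m$ generate $\Z^m$, hence so do the $\sigma_j$. The integer relations among the $\sigma_j$ are the multiples of $y^*=(1,K,\dots,K^{m-1},y_n^*)$, where $y^*_n=K\sum_{j<n} j(n-j)K^{j-1}$. In the notation of the preceding proof, it follows that $B_0=[n]$ is a basis and that $\Z^{m+1}/\Lambda_{B_0}$ is generated by $e_0$. Its order is $\Delta=\sum jy_j^*\ge K^m$. Since $y^*$ is positive, $e_0$ is interior to the cone of $B_0$, and so $B_0\in\B$.

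Every other basis $B$ contains an index $j>n$, so $\Delta_B=O(K^{m-1})$. Thus all but $O(K^{m-1})$ of the $\Delta$th roots of unity $\zeta$ satisfy $\zeta^{\Delta_B}\ne1$ for every basis $B\ne B_0$. Fix such a $\zeta$, and let $\chi$ be the character with $\chi(e_0)=\zeta$. If $\chi(\tau_j)=1$ for some $j>n$, then $\chi$ would be trivial on $\Lambda_B$ for a basis $B$ obtained by exchanging $j$ into $B_0$, forcing $\zeta^{\Delta_B}=1$. So $\chi(\tau_j)\ne1$ for all $j>n$.

Write $f(M)$ as a combination of $M$th powers of roots of unity with polynomial coefficients. In \eqref{fM} only $B_0$ contributes to the coefficient of $\zeta^M$. By \eqref{chars}, that coefficient is
\[
\frac{n!}{\Delta\prod_{j>n}\bigl(1-\chi(-\tau_j)\bigr)}\ne0 .
\]
Hence $1/\zeta$ is a pole of $F(q)$.
\end{proof}

\section{Computing a Single Coefficient}

Theorem \ref{sharp} leaves open whether one value $f(M)$ can be found much faster. From now on, the coefficients and $M$ are given in binary.

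\subsection{Lower Bounds}

Abboud, Bringmann, Hermelin, and Shabtay \cite{ABHS} proved the following under the Strong Exponential Time Hypothesis (SETH). For every $\eps>0$ there is a $\delta>0$ such that Subset Sum with $p$ numbers and target $T$ cannot be solved in time $O(T^{1-\eps}2^{\delta p})$.

\begin{theorem}\label{hard}
The following hold even for systems with $\sigma_j<0$ for $0<j<n$.
\begin{itemize}
\item[(a)] For $m=1$, computing $f(M)$ is $\#\mathrm P$-hard under Turing reductions. It remains so if we require $M<2n$, or if instead we require $s=1$.
\item[(b)] Fix $m$ and $\eps>0$. Under SETH, no algorithm computes $f(M)$ for $M<2n$ in time $A^{m-\eps}n^{O(1)}$.
\end{itemize}
\end{theorem}

The obstacle to a reduction is that the $\sigma_j$ must be convex. We get around it by hiding the data in a small perturbation of a parabola.

\begin{lemma}\label{embed}
Let $v_1,\dots,v_{n-1},d\in\{0,\dots,E\}^m$ with $d\ne0$. Let $S$ be the sum of $w(y)$ over the $y\in\N^{n-1}$ with
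\begin{equation}\label{target}
\sum jy_j<n\qquad\text{and}\qquad\sum y_jv_j=d .
\end{equation}
Then $S$ is an explicit signed sum of at most $2^mn^3$ values $f(M)$ with $M<2n$, for systems with $m$ orbits and $A=O(n^3E)$. If $m=1$, it is also an explicit signed sum of at most $2n^3$ values $f(M)$ for a system with $s=1$ and $A,M=O(n^5E)$. All these systems have $\sigma_j<0$ for $0<j<n$.
\end{lemma}

\begin{proof}
Put $K=nE$ and $c_j=Kj(n-j)\one+v_j$. With $c_0=c_n=0$, this sequence is concave. If $\sum jy_j<n$, the entries of $\sum y_jv_j$ are less than $K$. So $\sum y_jc_j=Kh\one+d$ holds exactly when $\sum j(n-j)y_j=h$ and $\sum y_jv_j=d$. Hence $S=\sum_{1\le h<n^2}S_h$, where $S_h$ is the total weight of the $y$ with $\sum jy_j<n$ and $\sum y_jc_j=Kh\one+d$.

For a positive vector $s$, take the system with $\sigma_j=-c_j$ for $j<n$ and $\sigma_n=s$. A solution of weight $M\in[n,2n)$ has $y_n\le1$, and $y_n=0$ is impossible by \eqref{pairs}. Thus $g(s)=\sum_{M=n}^{2n-1}f(M)$ is the total weight of the $y\in\N^{n-1}$ with $\sum jy_j<n$ and $\sum y_jc_j\le s$. By inclusion--exclusion,
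\[
S_h=\sum_{I\subseteq[m]}(-1)^{|I|}\,g\Bigl(Kh\one+d-\sum_{i\in I}e_i\Bigr).
\]

For the second claim, take $\sigma_j=-nc_j$ for $j<n$ and $\sigma_n=1$. By \eqref{pairs}, $f(M)-f(M-n)$ is the total weight of the $y\in\N^{n-1}$ with $\sum jy_j+n^2\sum y_jc_j=M$. Let $M=i+n^2(Kh+d)$ with $0\le i<n$. Then $\sum y_jc_j<K(h+1)$, so $\sum jy_j\le\sum j(n-j)y_j\le h<n^2$. Therefore $\sum jy_j=i$ and $\sum y_jc_j=Kh+d$. Summing over $i$ gives $S_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
(a) Counting the subsets of positive integers $b_1,\dots,b_p$ with sum $T$ is $\#\mathrm P$-hard. Let $n=6p^2+1$ and $d=1+n+\dots+n^{2p-1}+n^{2p}T$. For $1\le i\le p$ put
\[
v_{3i-2}=n^{2i-2},\qquad v_{3i-1}=n^{2i-2}+n^{2p}b_i,\qquad v_{3i}=n^{2i-1},
\]
and put $v_j=d+1$ for $j>3p$. Comparing digits in base $n$ shows that \eqref{target} holds exactly when $y_j=0$ for $j>3p$, $y_{3i-2}+y_{3i-1}=y_{3i}=1$ for all $i$, and $\sum y_{3i-1}b_i=T$. All such $y$ have the same weight $n!/(2^p(n-3p)!)$. So $S$ determines the number of subsets, and Lemma \ref{embed} applies.

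(b) We may assume $\eps<1$. We split numbers into $m$ digits, as Jansen and Rohwedder \cite{JR} do for integer programs. Divide $b_1,\dots,b_p$ into $k$ groups of size at most $\lceil p/k\rceil$, where $k$ is a constant. List, group by group, all subsets with sum at most $T$. Say there are $P$ entries, and let $n=kP+1=O_k(2^{p/k})$.

Let $R=\lfloor T^{1/m}\rfloor+1$, and let $d_j\in[0,R)^m$ be the base-$R$ digits of the sum of the $j$th entry. The instance is solvable exactly when we can choose one entry from each group so that the $d_j$ add up to a vector $d'\in[0,kR)^m$ with $\sum d'_iR^{i-1}=T$. There are at most $k^m$ such $d'$, since each coordinate is determined modulo $R$ by the earlier ones.

Give group $g$ the tag $\ell_g=1+n(k+1)^{g-1}$. Put $v_j=d_j+nR\ell_g\one$ if entry $j$ belongs to group $g$, and $v_j=0$ for $j>P$. For each $d'$, put $d=d'+nR(\ell_1+\dots+\ell_k)\one$. A choice as above gives a solution of \eqref{target}. Conversely, a solution has $\sum y_j<n$, so reduction modulo $nR$ shows that its digits add up to $d'$ and its tags to $\sum\ell_g$. Reducing the tags modulo $n$ shows that it uses $k$ entries. Comparing digits in base $k+1$ then shows that it uses one from each group.

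Since weights are positive, Lemma \ref{embed} decides the instance with $O_k(n^3)$ values of $f$, for systems with $A=O_k(n^5T^{1/m})$. An algorithm as in (b) would solve Subset Sum in time $O_k(T^{1-\eps/m}2^{Cp/k})$, with $C$ independent of $k$. For large $k$ this contradicts \cite{ABHS}.
\end{proof}

\subsection{Few Distinct Coefficients}

The last paragraph of \cite{BGLS} notes that the running time there can grow with $A$, rather than $\log A$, even in fixed dimension. The next theorem achieves $\log A$ without fixing the dimension. It covers both examples above. It also covers every system in which each inequality involves at most $k$ parts, for fixed $k$, since then $r\le2k+1$.

\begin{theorem}\label{few}
Fix $r$. If the $m\times n$ matrix $(a^{(i)}_j)$ has $r$ distinct columns, then $f(M)$ can be computed in time polynomial in $m$, $n$, $\log A$, and $\log M$.
\end{theorem}

\begin{proof}
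Let $\alpha_1,\dots,\alpha_r$ be the distinct columns, and let $\tau_j\in\N^r$ count how often each occurs among the first $j$. Then $\tau_1,\dots,\tau_n$ span $\R^r$. The conditions $\sum jy_j=M$ and $\sum y_j\sigma_j\ge0$ say that $\sum y_j\tau_j$ lies in the polytope
\[
Q=\Bigl\{b\in\R_{\ge0}^r:\ |b|=M,\ \sum b_k\alpha_k\ge0\Bigr\}.
\]
The polynomial $G_n(t^{\tau_1},\dots,t^{\tau_{n-1}})=\sum_cg_ct^c$ has degree less than $n^2$, so \eqref{algG} computes it in polynomial time. Subtracting $1$ from $y_j$ for $j\in D_\pi$ in \eqref{pairs} gives
\[
f(M)=\sum_cg_c\sum_{b\in(Q-c)\cap\Z^r}\#\Bigl\{y\in\N^n:\sum y_j\tau_j=b\Bigr\}.
\]

Let $\Theta=r!\,n^r$ and $\theta=\sum_j(3\Theta)^{-j}\tau_j$. The determinant with $r-1$ independent $\tau_j$ is an integer linear form $\nu$. Its values at the $\tau_j$ are at most $\Theta$ in absolute value and not all zero, so $0<|\nu(\theta)|<1$. Thus $b+\theta$ is generic for every $b\in\Z^r$. Lemma \ref{brion}, with $D=\emptyset$ and $H=1$, now gives
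\[
f(M)=\sum_c g_c\sum_B\ \sum_b\phi_B(b),
\]
where $b$ runs over the lattice points of $(Q-c)\cap(\operatorname{cone}\{\tau_j:j\in B\}-\theta)$.

Split the inner sum into cosets of $\Lambda_B$. By Lemma \ref{table}, we get $n^{O(1)}$ sums, each of a known polynomial of degree less than $n$ over the integer points of a rational polytope in $\R^r$. For fixed $r$, such a sum can be computed in time polynomial in the input size and the degree, by a result of Barvinok and of De Loera, Hemmecke, K\"oppe, and Weismantel \cite[Section 3]{DHKW}.
\end{proof}

\subsection{Approximate Enumeration}

\begin{theorem}\label{approx}
\leavevmode
\begin{itemize}
\item[(a)] Fix $m$. A deterministic algorithm computes $f(M)$ with relative error at most $\eps$ in time polynomial in $n$, $\log A$, $\log M$, and $1/\eps$.
\item[(b)] If $m$ is part of the input, it is NP-hard to approximate $f(M)$ within a factor $2$, even when $A$ and $M$ are bounded by a polynomial in $n$.
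\end{itemize}
\end{theorem}

For (a) we follow the plan used for knapsack problems by Dyer \cite{Dyer} and by Gopalan, Klivans, and Meka \cite{GKM}: first find a slightly larger set that is easy to count. The next lemma is the rounding argument of \cite{GKM}.

\begin{lemma}\label{paths}
Fix $m$. Take a layered directed graph with $N$ paths from source to sink, and $m$ rational length functions on its edges, each with a budget. The number of paths within all budgets can be computed with error at most $\eta N$ in time polynomial in the input size and $1/\eta$.
\end{lemma}

\begin{proof}
Discard vertices on no path. Let the paths have $h$ edges, put $\delta=\eta/(mh)$, and consider one length function. We attach a finite set $C_v$ to each vertex, with $C_v=\{0\}$ at the sink. A walker starts with the budget and pays for each edge. At each vertex $v$ it rounds its remaining budget down to an element of $C_v$, and fails if there is none.

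Construct the sets backwards. Let $\psi_v(c)$ be the fraction of paths from $v$ on which a walker leaving $v$ with budget $c$ succeeds. This is a nondecreasing step function, computable from the data at the next layer. Let $C_v$ consist of the least $c$ with $\psi_v(c)\ge i\delta$, for each integer $i\ge1$ for which there is one. Then $|C_v|\le1/\delta$, and rounding at $v$ lowers $\psi_v$ by at most $\delta$.

Successful paths are within budget, and by induction at most $h\delta N$ paths within budget fail. Finally, count the paths on which all $m$ walkers succeed, by dynamic programming on the vertex and the $m$ rounded budgets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}(a)]
Let $X$ be the set of solutions of weight $M\ge1$. We build, in polynomial time, a layered graph whose paths encode a set of compositions $X'\supseteq X$ with $|X'|=O(n^2|X|)$, in such a way that the constraints are budgets on path lengths. Lemma \ref{paths} then finishes the proof.

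Add the vector $(0,\dots,0,1)$ to the system; it expresses nonnegativity. For real points of weight $M$, the $i$th orbit is equivalent to
\begin{equation}\label{gauge}
\sum_{j<n}\mu_{ij}y_j\le1,\qquad\text{where}\quad
\mu_{ij}=\frac{js_i-n(\sigma_j)_i}{s_iM}\,.
\end{equation}
As a function of $j$, $\mu_{ij}$ is concave and vanishes at $0$ and $n$. Hence $\mu_{ij}\ge\frac1n\max_k\mu_{ik}$ for $0<j<n$. Let $1/R=\max_{i,j}\mu_{ij}$, and call $\max\la-\min\la=\sum_{j<n}y_j$ the \emph{spread} of $\la$. Every real point of weight $M$ and spread at most $R$ satisfies \eqref{gauge}, and every solution has spread at most $nR$.

\smallskip
\emph{Case 1: $R\ge2n$.} Let $P$ be the real polytope defined by \eqref{gauge}. Let $X_\kappa$ be the set of lattice points in its dilate by $\kappa$ about $(M/n)\one$, obtained by putting $\kappa$ on the right of \eqref{gauge}. The Voronoi cell $V$ of the lattice $\{x\in\Z^n:|x|=0\}$ consists of the points of weight $0$ and spread at most $1$. So $(M/n)\one+RV\subseteq P$. Tiling by $V$, with $\operatorname{vol}V=1$, gives
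\[
|X_\kappa|\le(\kappa+1/R)^{n-1}\operatorname{vol}P,\qquad
|X|\ge(1-1/R)^{n-1}\operatorname{vol}P .
\]
Hence $|X_{1+1/n}|\le9|X|$.

Encode a composition $(\pi,y)$ of $M$ as follows. Let $y'_j=y_j-1$ for $j\in D_\pi$ and $y_j'=y_j$ otherwise. First read the ranks of $\pi$. Then, for $e=0,\dots,\lfloor\log_2M\rfloor$, read the binary digits of $y'_1,\dots,y'_n$ in position $e$. A vertex records the last rank and the contribution so far to $\sum jy_j$. While position $e$ is read, this contribution is at most $n^22^{e+1}$ and must be congruent to $M$ modulo $2^e$. So it has $O(n^2)$ possible values, and the graph has polynomial size.

The left sides of \eqref{gauge} are sums of nonnegative edge lengths. If paths have $h$ edges, round these lengths down to multiples of $1/(nh)$. Record the rounded totals in the vertices, and keep the paths whose totals are at most $1$. They encode a set $X'$ with $X\subseteq X'\subseteq X_{1+1/n}$.

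\smallskip
\emph{Case 2: $R<2n$.} The compositions of $M$ with spread at most $1$ form one orbit, which we put into $X'$ if it lies in $X$. Classify those with spread in $[2,2n^2)$ by their largest and smallest parts and by the multiplicities $\alpha$ and $\beta$ of these. There are polynomially many classes. Within a class, for $\la$ sorted decreasingly and for each $a=a^{(i)}$,
\begin{equation}\label{middle}
\sum_ja_j\la_j=\text{constant}+\sum_{\alpha<j\le n-\beta}(a_j-a_\alpha)(\la_j-\la_n).
\end{equation}
Each term of the last sum lies in $[0,2n^2\omega]$, where $\omega=a_{n-\beta+1}-a_\alpha$. Round each term up to a multiple of $\omega/n$ (if $\omega=0$ there is nothing to round). Put $\la$ and its rearrangements into $X'$ if the rounded right side is nonnegative for every $i$. Then $X'\supseteq X$.

To encode $X'$, choose the class and then read the sorted parts together with the ranks of $\pi$. Record the last part, the last rank, the partial weight, and the rounded totals. Each has polynomially many possible values.

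For $\la\in X'$ with spread at least $2$, the value of \eqref{middle} is at least $-\omega$. Move one unit from a largest part to a smallest part. The sorted vector loses $1$ in position $\alpha$ and gains $1$ in position $n-\beta+1$, so $\sum a_j\la_j$ grows by exactly $\omega$. This holds for every $i$, so the result lies in $X$. The map is at most $n^2$-to-one, and $|X'|\le(n^2+1)|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}(b)]
Take a 3-CNF formula in $p$ variables, with $p$ large. Number the literals $1,\dots,2p$ so that $2i-1$ and $2i$ are complementary. Put
\[
R=2p+1,\qquad L=R^8,\qquad C=L^2,\qquad \mu_k=C(R^3+k)\quad(0\le k\le R).
\]
Let $\la^0$ have $\mu_k$ parts equal to $k$. This determines $n$ and $M$. For a composition $\la$ of $M$ into $n$ parts, let $p_j(\la)$ be the sum of its $j$ largest parts, and let
\[
E_j=p_j(\la)-p_j(\la^0),\qquad
Y_k=\sum_i(\la_i-k)^+-\sum_i(\la^0_i-k)^+ ,
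\]
where $x^+=\max(x,0)$. If no part exceeds $R$, then $Y_k=0$ outside $1\le k\le2p$, and $k$ has multiplicity $\nu_k=\mu_k+Y_{k-1}-2Y_k+Y_{k+1}$ in $\la$. By this formula, every $Y\in\{0,L\}^{2p}$ arises from some composition. Let $\la^+$ have $Y_1=\dots=Y_{2p}=L$.

We use the identities
\begin{equation}\label{legendre}
p_j(\la)=\min_k\Bigl(kj+\sum_i(\la_i-k)^+\Bigr),\qquad
\sum_i(\la_i-k)^+=\max_j\bigl(p_j(\la)-kj\bigr).
\end{equation}
Let $J_k=\sum_{l>k}\mu_l$. The first identity gives $E_j=\min_l(Y_l+g_{j,l})$, where $\min_l g_{j,l}=0$ and $g_{j,l+1}-g_{j,l}=j-J_l$. For $j=J_k$, the number $g_{j,l}$ vanishes at $l=k,k+1$. For $j=J_k+C$, it vanishes at $l=k$. In both cases it is at least $C$ at every other $l$.

Impose the constraints
\begin{itemize}
\item[(i)] $p_j(\la)\le p_j(\la^+)$ for $0<j<n$;
\item[(ii)] $E_{J_k}\le0$ for odd $k<2p$;
\item[(iii)] $\sum_kE_{J_k+C}\le2L$ for each clause, summed over its three literals $k$.
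\end{itemize}
Each has the form $\sum_{j\in J}p_j(\la)\le b$, with $b\ge\sum_{j\in J}p_j(\la^0)>\frac Mn\sum_{j\in J}j$. At weight $M$ it is equivalent to $b|\la|-M\sum_{j\in J}p_j(\la)\ge0$. This is an orbit \eqref{orbit} with weakly increasing coefficients of polynomial magnitude and positive sum. By \eqref{legendre}, (i) says that no part exceeds $R$ and that $Y_k\le L$ for all $k$.

Give each sequence in $\{0,\dots,R\}^n$ the probability $\prod_i(\mu_{\la_i}/n)$, and let $e^{-h}$ be that of $\la^0$. Summation by parts shows that a sequence of weight $M$ has probability $\exp(-h-\sum\theta_kY_k)$, where
\[
\theta_k=\log\frac{\mu_k^2}{\mu_{k-1}\mu_{k+1}},\qquad \theta_kL=R^2+O(1).
\]

Suppose the formula is satisfiable. Take $Y_k=0$ for true literals and $Y_k=L$ for false ones. Then (i)--(iii) hold, so by Stirling's formula
\[
\log f(M)\ge\log\frac{n!}{\prod\nu_k!}
=h+\sum\theta_kY_k-\sum\nu_k\log\frac{\nu_k}{\mu_k}-O(R\log R).
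\]
Here $\sum\nu_k\log(\nu_k/\mu_k)\le\sum(\nu_k-\mu_k)^2/\mu_k\le1$. Thus $\log f(M)\ge h+pR^2-O(R\log R)$.

Suppose it is unsatisfiable, and let $\la$ be any solution. If some $Y_l\le L-C$, then $\sum\theta_kY_k<0$. Otherwise $Y_l+g_{j,l}>L$ whenever $g_{j,l}\ge C$, so $E_{J_k}=\min(Y_k,Y_{k+1})$ and $E_{J_k+C}=Y_k$. By (ii), we can choose from each complementary pair a literal with $Y_k\le0$ and call it true. Some clause then has three false literals, and by (iii) one of them has $Y_k\le2L/3$. In either case $\sum\theta_kY_k\le(p-\frac13)R^2+O(R)$. The probabilities of the solutions add up to at most $1$, so $\log f(M)\le h+(p-\frac13)R^2+O(R)$.

For large $p$, an approximation within a factor $2$ distinguishes the two cases.
\end{proof}

In particular, unless $\mathrm P=\mathrm{NP}$, the number of orbits must be bounded for the running time in Theorem \ref{alg} to be polynomial.

\end{document}
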